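\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CC}[1]{\mathbb{C}^{#1}}
\newcommand{\RR}[1]{\mathbb{R}^{#1}}
\newcommand{\aut}{\mathfrak{aut}\,}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Rigidity in arbitrary codimension]{The rigidity phenomenon for strictly pseudoconvex CR-manifolds of arbitrary codimension}
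\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-spherical real-analytic strictly pseudoconvex hypersurface, the differential of a local automorphism on the complex tangent space determines the automorphism and controls its domain of convergence. These theorems of Beloshapka, Loboda and Vitushkin fail in higher codimension. We prove that, for strictly pseudoconvex manifolds with generating Levi form in any dimension and codimension, they can fail for only one reason: the manifold contains an open piece of the Shilov boundary of a bounded symmetric domain. No constancy of the Levi form is assumed. We also prove that a nontrivial global automorphism, tangent to the identity at one point, preserves a compact embedded sphere.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\CC{n+k}$ be a real-analytic generic submanifold of CR-dimension $n\geq1$ and codimension $k\geq1$, and let $p\in M$. There are holomorphic coordinates $z\in\CC n$, $w=u+iv\in\CC k$, centered at $p$, in which $M$ has the equation
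\begin{equation}\label{M}
v=H(z,z)+O(3).
\end{equation}
Here $H$ is the vector-valued Levi form, and $O(3)$ stands for terms of weight at least $3$, with $[z]=1$, $[w]=2$. The manifold $Q=\{v=H(z,z)\}$ is the \emph{tangent quadric}. Throughout the paper $M$ is called \emph{strictly pseudoconvex} if at each point some real linear combination of the components of $H$ is positive definite and, in addition, the Levi form is \emph{generating}, that is, the vectors $H(z,z)$ span $\RR k$.

The \emph{stability group} $\Aut(M,p)$ consists of the germs of biholomorphic maps that preserve $M$ and fix $p$. Restricting differentials to the complex tangent space $T^{\CC{}}_pM$ gives a homomorphism
$$\Aut(M,p)\longrightarrow GL(n,\CC{}).$$
We denote its kernel by $U(M,p)$.

Beloshapka and Kossovskiy \cite{BK} classified the homogeneous CR-manifolds of dimension $4$. Their argument rests on a theorem of Beloshapka, Ezhov and Schmalz \cite{BES}: among the totally non-degenerate $4$-manifolds, only the model cubic has a stability group of positive dimension. They call this the \emph{rigidity phenomenon}, and they point out the same pattern in the lists of Cartan and of Fels and Kaup. One would like to know what this phenomenon is for arbitrary $n$ and $k$.

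For $k=1$ the answer is classical. If $M$ is not spherical, then $U(M,p)$ is trivial, by Beloshapka \cite{Bel79} and Loboda \cite{Lob}. The stability group is then compact and linearizable \cite{KL}. Moreover, germs of mappings extend to a neighborhood of a fixed size, by Beloshapka and Vitushkin \cite{BV}, \cite{Vit}.

For $k>1$ only special classes have been understood. Manifolds of codimension $2$ in $\CC4$ were studied in \cite{SSl}, \cite{ES}. For totally non-degenerate manifolds of length at least $3$, even the models have no nonlinear stability group \cite{SS}, \cite{Gr}; see \cite{Kr} for recent results in CR-dimension $1$. For parabolic geometries, fixed points of higher order are known to force the curvature to vanish along certain sets \cite{CM}, \cite{KT}. In general one has determination by $2$-jets for strictly pseudoconvex manifolds, see \cite{Tum}.

There are two obstacles to going further. The Levi form has moduli that vary along $M$, so in general there is no Cartan connection. Also, the literal analogue of the theorem of Beloshapka and Loboda is false, as the product of a sphere with any hypersurface shows. Remark \ref{ex1} gives a counterexample that is not a product.

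To state the correct analogue, call a strictly pseudoconvex quadric $S$ a \emph{Shilov quadric} if its algebra $\aut S$ of infinitesimal automorphisms is semisimple. By \cite{Tan}, \cite{KMO} (see also \cite{Sat}), these are exactly the Cayley transforms of the Shilov boundaries of bounded symmetric domains without factors of tube type. The irreducible ones correspond to the algebras $\mathfrak{su}(a,b)$ with $a>b\geq1$, $\mathfrak{so}^*(4r+2)$ and $\mathfrak e_{6(-14)}$. We say that $M$ \emph{contains $S$ through $p$} if a germ of a holomorphic embedding maps $(S,0)$ into $(M,p)$. Every quadric contains the three-dimensional sphere $\{z=\zeta a,\ w=\omega H(a,a),\ \im\omega=|\zeta|^2\}$, $a\neq0$. So if $M$ contains a Shilov quadric through $p$, then it \emph{contains a sphere through $p$}.

\begin{main}
Let $M$ and $M'$ be real-analytic strictly pseudoconvex generic submanifolds of $\CC{n+k}$, and let $p\in M$, $q\in M'$.

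\smallskip
{\rm (a)} If $U(M,p)$ is nontrivial, then $M$ contains a Shilov quadric $S$ through $p$. It can be chosen invariant under $U(M,p)$ and such that this group acts on it faithfully.

\smallskip
{\rm (b)} Let $f_j:(M,p_j)\to(M',q_j)$ be germs of biholomorphic equivalences, with $p_j\to p$ and $q_j\to q$. Suppose that the restrictions of their differentials to $T^{\CC{}}_{p_j}M$ are bounded, together with their inverses. Then either $M$ contains a Shilov quadric through $p$, or the $f_j$ with large $j$ extend holomorphically to one neighborhood of $p$ and are uniformly bounded there.
\end{main}

The quadric $S$ is a plane section of the tangent quadric $Q$. It is the orbit of a sum of simple ideals of a Levi subalgebra of $\aut Q$. This gives the following statement, which for $k=1$ is the classical one.

\begin{theorem}\label{simple}
Suppose that $\aut Q$ is simple, that is, the tangent quadric at $p$ is an irreducible Shilov quadric. If $(M,p)$ is not equivalent to $(Q,0)$, then $U(M,p)$ is trivial, and the second alternative in {\rm(b)} holds.
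\end{theorem}

Nothing is assumed here about the Levi form at the points near $p$. For manifolds without spheres we obtain the following.

\begin{theorem}\label{rigid}
Suppose that $M$ contains no sphere through $p$.
\begin{enumerate}
\item The homomorphism $\Aut(M,p)\to GL(n,\CC{})$ is injective, and all eigenvalues of the matrices in its image have modulus one.
\item If the convex hull of the vectors $H(z,z)$ has no nontrivial unipotent linear automorphisms, in particular if $k\leq2$, then $\Aut(M,p)$ is compact and linearizable.
\end{enumerate}
If $M$ is compact and contains no sphere at all, then for each $K$ there is $R>0$ with the following property. Every germ $f:(M,x)\to(M,y)$ of an equivalence with $\|(df|_{T_x^{\CC{}}M})^{\pm1}\|\leq K$ extends holomorphically to the ball of radius $R$ about $x$.
\end{theorem}

The Main Theorem also has a global consequence.

\begin{theorem}\label{global}
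Let $M$ be a connected real-analytic strictly pseudoconvex CR-manifold. Let $f\neq\mathrm{id}$ be a real-analytic CR-automorphism of $M$ that fixes a point $p$ and acts trivially on $T_p^{\CC{}}M$. Then $p$ lies on a compact $f$-invariant CR-submanifold equivalent to the standard sphere $S^{2m+1}$, for some $m\geq1$.
\end{theorem}

The paper is organized as follows. In Section 2 we study the algebra $\aut Q$ and its action on the infinitesimal deformations of $Q$. We single out the \emph{critical} deformations, which include all those that could destroy $S$. We show that a critical deformation and its image under a nonlinear automorphism of $S$ cannot both be polynomial, unless they are trivial. In Section 3 we rescale a divergent sequence of mappings so that it converges to such an automorphism, and we conclude that $M$ has no critical terms. This yields a formal embedding of $S$, which converges by a theorem of Lamel and Mir.

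\begin{remark}
The manifolds of \cite{BK} have $n=1$, $k=2$, so their Levi form is not generating. However, a totally non-degenerate manifold either has generating Levi form, or has length at least $3$, and in the second case $U(M,p)$ is trivial by \cite{SS}, \cite{Gr}. So part (a) holds for all totally non-degenerate manifolds whose Levi form has a positive definite component. In particular, a locally homogeneous manifold of this kind either has a faithful isotropy representation on $T^{\CC{}}_pM$, or is covered by Shilov quadrics.
\end{remark}

\begin{remark}
We use the following known results on mappings.

(i) A formal holomorphic map that sends a real-analytic generic submanifold of finite type into a real-analytic strictly pseudoconvex CR-manifold is convergent \cite{LM}.

(ii) For $M$ as above, $\Aut(M,p)$ is a real algebraic group of jets \cite{BER}.

(iii) For $M$ and $M'$ as above there is $r$ with the following property. Each invertible $r$-jet from $(M,p)$ to $(M',q)$ has a neighborhood $O$ in $J^r(M,M')$ for which there are a neighborhood $V$ of $p$ in $M$ and a real-analytic map $\Theta:V\times O\to M'$ such that $f=\Theta(\cdot,j^r_yf)$ near $y$, for every germ $f$ of a CR-diffeomorphism at $y$ with $j_y^rf\in O$. See \cite{BER}, \cite{KZ}, \cite{BRWZ}.
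\end{remark}

\section{Quadrics and their Lie algebras of holomorphic vector fields}

Fix a strictly pseudoconvex quadric $Q=\{v=H(z,z)\}$ and put $\g=\aut Q$. As usual, a holomorphic vector field stands for twice its real part. We recall some standard facts, see \cite{Bel88}, \cite{Tum}.

The algebra $\g$ is finite-dimensional and consists of polynomial fields. It is graded, $\g=\bigoplus_{j\geq-2}\g_j$, by the eigenvalues of $E=z\partial_z+2w\partial_w\in\g$, which we call \emph{weights}. The space $\g_{-2}$ consists of the real translations of $w$. The space $\g_{-1}$ consists of the fields $a\partial_z+2iH(z,a)\partial_w$; we identify it with $\CC n$, and then $[a,ia]$ is a fixed nonzero multiple of $H(a,a)$. The space $\g_0$ consists of the linear fields $Az\partial_z+Bw\partial_w$ with $B$ real and $BH(z,z)=2\re H(Az,z)$. A nonzero element of non-negative weight does not commute with $\g_{-1}$.

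We write $\g_\pm$ for the sums of the components of positive and of negative weight. Let $\Omega\subset\g_{-2}$ be the interior of the convex hull of the vectors $[a,ia]$. It is a nonempty convex cone that contains no lines and is invariant under $\exp\g_0$.

The first proposition is due to Kaup, Matsushima and Ochiai \cite{KMO} in the setting of Siegel domains. We include a proof.

\begin{proposition}\label{radical}
The radical $\rad$ of $\g$ has no components of positive weight.
\end{proposition}

\begin{proof}
Otherwise there is a nonzero $x\in\rad\cap\g_1$. Since $x=[E,x]$, it lies in the nilradical, and so do all its brackets. Take $e\in\Omega$ and put $a=[x,e]\in\g_{-1}$, $y=[x,ia]\in\g_0$. The Jacobi identity gives $[y,e]=[a,ia]\in\overline\Omega$.

The flow of $y$ on $\g_{-2}$ is unipotent and preserves $\Omega$. So it preserves the characteristic function $\int_{\Omega^*}\exp(-\langle\xi,\cdot\rangle)\,d\xi$. This function has negative derivative in each nonzero direction from $\overline\Omega$. Hence $[a,ia]=0$ and $a=0$.

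Thus $x$ commutes with $\g_{-2}$. For $b\in\g_{-1}$, the element $[x,b]$ also commutes with $\g_{-2}$, so it acts on $\g_{-1}$ by an operator that is skew-Hermitian for a positive definite component of $H$. This operator is nilpotent, hence zero. So $x$ commutes with $\g_{-1}$, a contradiction.
\end{proof}

Choose a Levi subalgebra of $\g$ invariant under the semisimple derivation $\operatorname{ad}E$. Its simple ideals are graded. We call such an ideal \emph{active} if its grading is nontrivial. By Proposition \ref{radical}, $\g_+$ is the sum of the positive parts of the active ideals. In a semisimple algebra the components of opposite weights have equal dimensions, so $\g_+=\g_1+\g_2$.

For the rest of this section let $\s\neq0$ be a sum of some of the active ideals. Let $E_\s\in\s_0$ be the element that defines its grading, and put
$$C=E-E_\s\in\g_0 .$$
This field commutes with $\s$ and is diagonalizable over $\RR{}$. We call its eigenvalues \emph{$C$-weights}.

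\begin{proposition}\label{S}
{\rm(1)} There are linear coordinates $z=(z',z'')$, $w=(w',w'')$ in which $C$ is diagonal, the coordinates $z',w'$ have $C$-weight zero, and the coordinates $z'',w''$ have positive $C$-weights.

{\rm(2)} The algebra $\s$ is tangent to the plane $\Pi=\{z''=0,\ w''=0\}$. The section $S=Q\cap\Pi$ is a Shilov quadric in $\Pi$. The positive and negative parts of $\aut S$ are $\s_+$ and $\s_-$.

{\rm(3)} The non-positive part of each simple ideal of $\s$ is a maximal subalgebra of that ideal.
\end{proposition}

\begin{proof}
The eigenspace of $C$ in $\rad$ with eigenvalue $c$ is an $\s$-module, so $E_\s$ has zero trace on it. The eigenvalues of $E=E_\s+c$ on it are non-positive. Hence $c\leq0$, and if $c=0$ the eigenspace lies in $\g_0$. On the simple ideals of the Levi subalgebra outside $\s$ we have $\operatorname{ad}C=\operatorname{ad}E$. So the eigenvalues of $C$ on $\g_-$ are non-positive, and its kernel there is $\s_-$. This proves (1). It also shows that $\s_{-1}$ is a complex subspace of $\g_{-1}$ and that $\s_{-2}=[\s_{-1},\s_{-1}]$.

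The plane $\Pi$ is the zero set of $C$, so $\s$ is tangent to it. The section $S$ is a strictly pseudoconvex quadric. The algebra $\s$ embeds in $\aut S$ and contains its whole negative part. So the radical of $\aut S$ has no negative part. It then commutes with $\s_{-1}$, and therefore vanishes. Thus $\aut S$ is semisimple, and a comparison of dimensions proves (2).

For (3) we may assume that $\s$ is simple. The rotation $iz\partial_z\in\g_0$ preserves $\s_{-1}$, and it acts there in the same way as its component in $\s_0$. So each $\s_0$-submodule of $\s_{-1}$ is complex. Since $\s_{-1}$ generates $\s_-$, every simple restricted root has weight $0$ or $1$. The highest root has weight $2$. If two simple roots had weight $1$, then $\s_{-1}$ would be a sum of two abelian $\s_0$-submodules. This is impossible, because $[a,ia]\neq0$ for $a\neq0$. So only one simple root has weight $1$, and the parabolic subalgebra $\s_-+\s_0$ is maximal.
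\end{proof}

Let $\fX$ be the space of formal holomorphic vector fields at the origin. Let $\fF$ be the space of formal $\RR k$-valued functions $\Phi(z,\bar z,u)$, regarded as normal fields $\Phi\,\partial_v$ along $Q$. Thus the weight of a term of $\Phi$ is its weighted degree minus $2$. The algebra $\g$ acts on $\fX$ and $\fF$ by Lie derivatives. Taking the normal component of a field defines the Chern--Moser operator
$$L:\fX\to\fF,\qquad L(f\partial_z+g\partial_w)=\bigl(\im g-2\re H(f,z)\bigr)\big|_Q .$$
It is $\g$-equivariant, and its kernel is $\g$. Both spaces are graded by the weight and by the $C$-weight. A subscript $m$ will denote the component of weight $m$.

\begin{definition}
A monomial term of an element of $\fX$ or $\fF$ is \emph{critical} if its $C$-weight is negative, or if its $C$-weight is zero and it involves only $z',w'$, both as variables and as directions. The sum of the critical terms of $X$ or $\Phi$ is denoted by $\wh X$ or $\wh\Phi$.
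\end{definition}

A term of positive $C$-weight vanishes on $\Pi$. Therefore an element of $\fX$ (of $\fF$) has no critical terms if and only if all its $C$-weights are non-negative and it vanishes on $\Pi$ (on $S$). Such elements form $\s$-submodules, and $L$ maps the first submodule to the second. We identify the quotients with the spaces $\wh\fX$, $\wh\fF$ of critical terms, and obtain an $\s$-equivariant operator
$$\wh L:\wh\fX\to\wh\fF .$$
In negative $C$-weights it coincides with $L$. In $C$-weight zero it is the Chern--Moser operator of the quadric $S$. The algebra $\g_+$ has no elements of negative $C$-weight. So Proposition \ref{S}(2) shows that
\begin{equation}\label{ker}
\text{the kernel of $\wh L$ in positive weights is $\s_+$.}
\end{equation}

Let $\cH=\bigoplus_m\wh\fF_m/\wh L\wh\fX_m$ be the polynomial part of the cokernel. The elements of $\fF$ of weights $-2$ and $-1$ are constants and real linear functions of $z$. They lie in the image of $L$, so $\cH$ has no negative weights.

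\begin{proposition}\label{nofinite}
The module $\cH$ has no nonzero finite-dimensional $\s$-submodules.
\end{proposition}

\begin{proof}
Suppose that $W$ is one. Since $C$ commutes with $\s$, we may assume that $W$ has a single $C$-weight $c$, and then $c\leq0$. On $W$ the operator $E_\s$ has zero trace, while $E_\s+c$ has non-negative eigenvalues. Hence $c=0$ and $E_\s=0$ on $W$. As $E_\s$ has a nonzero component in each simple ideal of $\s$, the module $W$ is trivial.

Let $\Delta$ be the Casimir operator of the Killing form of $\s$. We claim that it is the identity on the normal fields of $S$ in $\Pi$, that is, on the part of $\wh\fF$ of $C$-weight zero. The map $x\mapsto\wh L(i\wh x)$, $x\in\s$, is equivariant, and its image contains the constant normal fields. So $\Delta=1$ on the constants. The operator $\Delta-1$ preserves weights and commutes with $\s_-$. Any nonzero homogeneous normal field is carried to a nonzero constant by a suitable product of elements of $\s_-$. Hence $\Delta-1=0$, as claimed. But $\Delta=0$ on a trivial module, so $W=0$.
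\end{proof}

An element of $\exp\s_+$ acts on the completion of $\cH$, and in general it takes a polynomial to an infinite series. The next proposition is the main step of the paper. Its proof uses the subalgebra of locally finite elements introduced by Fernando \cite{Fer} and Kac \cite{Kac}.

\begin{proposition}\label{key}
Let $\gamma=\exp x$, where $x\in\s_+$ has a nonzero component in every simple ideal of $\s$. If $\Psi\in\cH$ and $\gamma\Psi\in\cH$, then $\Psi=0$.
\end{proposition}

\begin{proof}
The space $W=\{\Psi\in\cH:\gamma\Psi\in\cH\}$ is an $\s$-submodule, because $\gamma y\Psi=(\Ad\gamma\,y)\gamma\Psi$ for $y\in\s$. Let $\mathfrak f\subset\s$ be the span of the elements that act locally finitely on $W$. If $y$ and $y'$ are two such elements, then $\exp(ty)$ is defined on $W$, and it conjugates $y'$ to $\exp(t\operatorname{ad}y)y'$. So this element is locally finite too, and $[y,y']\in\mathfrak f$. Thus $\mathfrak f$ is a subalgebra.

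The elements of $\s_-+\s_0$ do not raise weights, so they act locally finitely on $\cH$. By the definition of $W$, the subalgebra $\mathfrak f$ therefore contains both $\s_-+\s_0$ and $\Ad\gamma^{-1}(\s_-+\s_0)$. In particular it contains $\Ad\gamma^{-1}E_\s-E_\s$. This element of $\s_+$ has a nonzero component in every simple ideal. Since $\mathfrak f$ contains the grading element of each ideal, Proposition \ref{S}(3) gives $\mathfrak f=\s$.

So $\s$ has a basis of locally finite elements. By the Poincar\'e--Birkhoff--Witt theorem, each vector of $W$ generates a finite-dimensional submodule. Now apply Proposition \ref{nofinite}.
\end{proof}

\section{The rigidity theorem}

Write $Q+\Phi$ for the formal manifold $\{v=H(z,z)+\Phi\}$. We allow $\Phi=\Phi_0+\Phi_1+\cdots$, where $\Phi_0$ is a Hermitian form in $z$, so that the tangent quadric may differ from $Q$. Convergence of formal objects will mean convergence of each coefficient.

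Let $\cG$ be the group of formal maps $\exp X$, where $X=X_1+X_2+\cdots\in\fX$. These are the maps that differ from the identity by terms of positive weight. For $f=\exp X\in\cG$ define $f*\Phi$ by $f(Q+\Phi)=Q+f*\Phi$. Then $(f*\Phi)_0=\Phi_0$, and for $m\geq1$
\begin{equation}\label{act}
(f*\Phi)_m=\Phi_m+L^{\Phi_0}X_m+P_m(\Phi_0,\dots,\Phi_{m-1};X_1,\dots,X_{m-1}).
\end{equation}
Here $L^{\Phi_0}$ is the Chern--Moser operator of $Q+\Phi_0$, and $P_m$ is a polynomial.

Every equivalence between two germs of the form \eqref{M} is the composition of an element of $\cG$ and a linear map $(Az,Bw)$ with $B$ real. The matrix $A$ determines $B$, since the Levi form is generating. In particular $U(M,p)\subset\cG$.

Suppose that $\s$ has been chosen as in Section 2. Fix a graded complement $\cY$ to $\s_+$ in the positive part of $\wh\fX$. By \eqref{ker}, the operator $\wh L$ is injective on $\cY$. Each $f\in\cG$ has a unique decomposition
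\begin{equation}\label{dec}
f=\exp Y\circ\gamma,\qquad\gamma\in\exp\s_+,\quad\wh Y\in\cY,
\end{equation}
which depends continuously on $f$. Indeed, the components of $\log\gamma$ of weights $1$ and $2$ are determined one after the other. Put
$$T(\Phi,Y,\gamma)=(\exp Y\circ\gamma)*\Phi .$$

\begin{proposition}\label{linear}
If $\Phi$ and $Y$ have no critical terms, then neither has $T(\Phi,Y,\gamma)$. If $(\Phi^j,Y^j,\gamma_j)\to(0,0,\gamma)$, then for each $m$
\begin{equation}\label{lin}
\wh T_m(\Phi^j,Y^j,\gamma_j)=(\gamma\wh\Phi^j)_m+\wh L\wh Y^j_m+o\Bigl(\sum_{l\leq m}\bigl(|\wh\Phi_l^j|+|\wh Y^j_l|\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The map $T$ commutes with the flow of $C$, and this flow fixes $\gamma$. So if all $C$-weights of $\Phi$ and $Y$ are non-negative, the same holds for $T$. Further, in the absence of critical terms $Q+\Phi$ contains $S$, the map $\gamma$ preserves $S$, and $\exp Y$ is the identity on $\Pi$. So $T$ vanishes on $S$. This proves the first claim.

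Thus $\wh T_m$ is a polynomial in finitely many coefficients that vanishes on the subspace $\{\wh\Phi=0,\ \wh Y=0\}$. Since $\gamma$ preserves $Q$, the differential of $T$ in $(\Phi,Y)$ at $(0,0,\gamma)$ is $\gamma\Phi+LY$. Formula \eqref{lin} follows.
\end{proof}

The point of \eqref{lin} is that the error involves only the critical terms. The other terms may tend to zero much more slowly.

\begin{proposition}\label{seq}
Let $\Phi^j\to\Phi$ and $\Phi'^j\to\Phi'$, with $\Phi^j_0=\Phi'^j_0\to0$. Let $f_j=\exp X^j\in\cG$ satisfy $f_j*\Phi^j=\Phi'^j$.

{\rm(1)} If $X^j_1$ and $X^j_2$ are bounded, then $X^j_m$ is bounded for every $m$.

{\rm(2)} Suppose that $0<\eps_j\to0$ and $\eps_jX^j_1+\eps_j^2X^j_2\to x\neq0$. Then $x\in\g_+$. Let $\s$ be the sum of the active ideals in which $x$ has a nonzero component. Then there is $h\in\cG$ such that $h*\Phi$ has no critical terms.
\end{proposition}

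\begin{proof}
For $m\geq3$ the operator $L$ is injective on $\fX_m$, and $L^{\Phi^j_0}\to L$. So (1) follows from \eqref{act} by induction on $m$. We prove (2) in three steps.

\smallskip
\emph{Step 1: rescaling.} Conjugation by a dilation multiplies $X^j_m$, $\Phi^j_m$ and $\Phi'^j_m$ by $\eps_j^m$. We mark the rescaled objects with a tilde. Both $\tilde\Phi^j$ and $\tilde\Phi'^j$ tend to zero. By (1), each coefficient of $\tilde X^j$ is bounded. Any limit point of $\tilde X^j$ generates a map that preserves $Q$, so it lies in $\g_+=\g_1+\g_2$ and equals $x$. Hence $\tilde f_j\to\gamma:=\exp x$.

\smallskip
\emph{Step 2: normalization.} Choose a graded complement $\cN$ to the image of $\wh L$ in $\wh\fF$. The terms of weight zero that are linear in $u$ or pluriharmonic in $z$ lie in the image of $L$. So we may take $\cN_0$ to consist of Hermitian forms. We now change coordinates on the original, unscaled manifolds so that $\wh\Phi^j$ and $\wh\Phi'^j$ lie in $\cN$.

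For weight zero, the linear fields $Az\partial_z+Bw\partial_w$ with $B$ real are mapped by $L$ onto the space of all Hermitian forms in its image. By the implicit function theorem, a linear change of coordinates that tends to the identity puts $\wh\Phi^j_0$ into $\cN_0$. We make the same change on both manifolds, so that $f_j$ stays in $\cG$.

For weights $m=1,2,\dots$ in turn, we apply a map $\exp\xi^j$ with $\xi^j\in\fX_m$. By \eqref{act} it adds $L^{\Phi_0^j}\xi^j$ to $\Phi_m^j$ and leaves the lower terms unchanged. The resulting linear maps $\fX_m\to\wh\fF_m/\cN_m$ converge to a surjective one. So a convergent sequence $\xi^j$ puts $\wh\Phi^j_m$ into $\cN_m$. We treat $\Phi'^j$ in the same way.

All these changes converge as $j\to\infty$, and in the limit they replace $\Phi$ by $h*\Phi$ for some $h\in\cG$. After rescaling they tend to the identity, so we still have $\tilde f_j\to\gamma$. We keep the old notation for the normalized objects. It remains to prove that $\wh\Phi=0$.

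\smallskip
\emph{Step 3: the limiting deformation.} Suppose that $\wh\Phi_N\neq0$ for some $N$. Put
$$\eta_j=\sum_{l=0}^N\eps_j^l\bigl(|\wh\Phi^j_l|+|\wh\Phi'^j_l|\bigr).$$
Then $\eta_j\geq\mathrm{const}\cdot\eps_j^N$ for large $j$, so $\eps_j^l/\eta_j\to0$ for all $l>N$. Pass to a subsequence along which the critical parts of $\tilde\Phi^j/\eta_j$ and $\tilde\Phi'^j/\eta_j$ converge. Their limits $\Psi,\Psi'\in\cN$ are \emph{polynomials} of weight at most $N$, and they are not both zero.

Decompose $\tilde f_j=\exp Y^j\circ\gamma_j$ as in \eqref{dec}. Then $Y^j\to0$, $\gamma_j\to\gamma$ and $T(\tilde\Phi^j,Y^j,\gamma_j)=\tilde\Phi'^j$. Since $\wh L$ is injective on $\cY$, formula \eqref{lin} gives $\wh Y^j_m=O(\eta_j)$ by induction on $m$. Divide \eqref{lin} by $\eta_j$ and pass to the limit. We find that $\Psi'-\gamma\Psi$ lies in the image of $\wh L$ in every weight.

So the class of $\Psi$ and its image under $\gamma$ both lie in $\cH$. By Proposition \ref{key} they vanish. Since $\Psi,\Psi'\in\cN$, we get $\Psi=\Psi'=0$, a contradiction.
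\end{proof}

If $M=Q+\Phi$ is real-analytic and $h*\Phi$ has no critical terms, then $Q+h*\Phi$ contains $S$. So
$$\varphi=h^{-1}|_\Pi$$
is a formal embedding that sends $S$ into $M$. The quadric $S$ is of finite type, and $\varphi$ converges by the theorem of Lamel and Mir. Thus $M$ contains $S$ through $p$.

\begin{proof}[Proof of the Main Theorem]
(a) Write $M=Q+\Phi$ with $\Phi_0=0$. Let $\mathfrak u$ be the Lie algebra of formal fields of positive weight that are tangent to $M$. It contains $\log f$ for every $f\in U(M,p)$. Indeed, each coefficient of $\exp(t\log f)*\Phi-\Phi$ is a polynomial in $t$ that vanishes at the integers. So $\mathfrak u\neq0$.

The lowest term of a nonzero element of $\mathfrak u$ lies in $\g_1$ or in $\g_2$. Let $\s$ be the sum of the active ideals in which at least one of these lowest terms has a nonzero component. Take a generic $X\in\mathfrak u$ and a generic $X'$ in the subspace $\{X'\in\mathfrak u:X'_1=0\}$. Then $x=X_1+X'_2$ lies in $\s_+$ and has a nonzero component in each simple ideal of $\s$. Apply Proposition \ref{seq}(2) with
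$$\Phi^j=\Phi'^j=\Phi,\qquad f_j=\exp(jX+j^2X'),\qquad\eps_j=1/j .$$
We obtain formal coordinates in which $\wh\Phi=0$, and a convergent embedding $\varphi$ of $S$.

Write an element $f\in U(M,p)$ in these coordinates, and decompose it as in \eqref{dec}. Suppose that $\wh Y\neq0$, and let $m$ be its lowest weight. By \eqref{act} and the first claim of Proposition \ref{linear},
$$0=\wh\Phi_m=\wh T_m(\Phi,Y,\gamma)=\wh L\wh Y_m .$$
This contradicts the injectivity of $\wh L$ on $\cY$. So $\wh Y=0$, and $f=\gamma$ on $\Pi$. In the original coordinates this reads
\begin{equation}\label{equiv}
f\circ\varphi=\varphi\circ\gamma,\qquad\gamma\in\exp\s_+ .
\end{equation}

If $\gamma$ is the identity, then $Y=\log f$ belongs to $\mathfrak u$ and vanishes on $\Pi$. Its lowest term lies in $\s_+$ by the choice of $\s$, and $\s$ acts effectively on $\Pi$. So $Y=0$. Thus the action of $U(M,p)$ on $S$ is faithful.

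\smallskip
(b) Choose coordinates of the form \eqref{M} at $p_j$ and at $q_j$, by polynomial changes that converge as $j\to\infty$. The linear parts $(A_j,B_j)$ of the maps $f_j$ are bounded together with their inverses. This holds for $A_j$ by assumption, and for $B_j$ because the Levi forms are generating. Any subsequence has a further subsequence along which these linear parts converge. Absorb them into the coordinates at $q_j$. We are then in the situation of Proposition \ref{seq}, with $Q+\Phi=(M,p)$.

If $X^j_1$ or $X^j_2$ is unbounded, take $\eps_j^{-1}=\max(|X_1^j|,|X_2^j|^{1/2})$ and pass to a subsequence. Proposition \ref{seq}(2) then shows that $M$ contains a Shilov quadric through $p$.

So if $M$ contains none, Proposition \ref{seq}(1) shows that the jets $j^r_{p_j}f_j$ are bounded for each $r$. Their limit points are invertible. By compactness, finitely many of the parametrizations $\Theta$ recalled in the introduction serve all large $j$. Hence the maps $f_j|_M$ extend to a fixed connected neighborhood of $p$ in $M$, with uniform real-analytic bounds. The extensions are CR by analytic continuation. Their complexifications are the required holomorphic extensions.
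\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
If $\g$ is simple, the only possible choice is $\s=\g$. Then $C=0$ and $S=Q$, so the embedding $\varphi$ is an equivalence of $(Q,0)$ with $(M,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Injectivity follows from part (a) of the Main Theorem. The last statement follows from part (b) and the compactness of $M$.

Suppose that the linear part of some automorphism has an eigenvalue of modulus different from one. Take the hyperbolic part of its Jordan decomposition. This is a formal automorphism of $M$, and it is conjugate by an element of $\cG$ to its linear part $(Az,Bw)$. So in suitable formal coordinates $\Phi(Az,\overline{Az},Bu)=B\Phi(z,\bar z,u)$, where $A$ is diagonalizable with positive eigenvalues. Passing to the inverse if necessary, we may assume that the largest eigenvalue $\lambda$ of $A$ exceeds $1$. Let $a$ be an eigenvector for $\lambda$.

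The eigenvalues of $B$ are at most $\lambda^2$, since $H$ is generating, and $BH(a,a)=\lambda^2H(a,a)$. On the subspace $\{z\in\CC{}a,\ u\in\RR{}H(a,a)\}$ we therefore have $B\Phi_m=\lambda^{m+2}\Phi_m$. For $m\geq1$ this forces $\Phi_m=0$ there. So $M$ formally contains the sphere spanned by $a$ and $H(a,a)$. The embedding converges by the theorem of Lamel and Mir, a contradiction. This proves (1).

In (2), let $(A,B)$ be the linear part of an automorphism, with $A$ unipotent. Then $B$ is unipotent and preserves the cone, so $B=1$. Hence $A$ is unitary for a positive definite component of $H$, and $A=1$. So the real algebraic group $\Aut(M,p)$ has no nontrivial unipotent or hyperbolic elements. It is therefore compact, and it is linearizable by averaging. For $k\leq2$ the hypothesis holds, since a unipotent automorphism of the cone fixes vectors on its extreme rays, and these span $\RR k$.
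\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The germ of $f$ is a nontrivial element of $U(M,p)$. So \eqref{equiv} holds with $\gamma=\exp x$, $0\neq x\in\s_+$. Take a simple ideal in which $x$ has a nonzero component. The other ideals fix the corresponding factor of $S$ pointwise, so we may assume that $\s$ is simple.

We use the structure of Hermitian algebras of non-tube type \cite{Sat}. The quadric $S$ is an open cell in the compact Shilov boundary. The restricted root system is of type $BC$. If $\alpha$ is the simple root of weight $1$, then the root spaces of $\pm\alpha,\pm2\alpha$ generate a subalgebra $\mathfrak{su}(m+1,1)$ with $m\geq1$. Its orbit $\Sigma$ through $0$ is a standard sphere $S^{2m+1}$.

This sphere is also the orbit of the parabolic subalgebra obtained by adding the root spaces of $-\alpha$ and $-2\alpha$ to the minimal one. That subalgebra contains $\s_+$, and its nilradical acts trivially on $\Sigma$. So $x$ is tangent to $\Sigma$ and acts on it through its components in the root spaces of $\alpha$ and $2\alpha$. The $\s_0$-modules $\s_1$ and $\s_2$ are irreducible. After conjugating the root decomposition by $\exp\s_0$, we may therefore assume that these components are not both zero. Then $\gamma|_\Sigma$ is a nontrivial Heisenberg translation with fixed point $0$. Hence $\gamma^l\to0$ as $l\to+\infty$, locally uniformly on $\Sigma\setminus\{0\}$.

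For $y\in\Sigma\setminus\{0\}$ put
$$\psi(y)=f^{-l}\bigl(\varphi(\gamma^ly)\bigr),\qquad l\text{ large}.$$
By \eqref{equiv} this does not depend on $l$. The map $\psi$ is an injective real-analytic CR-immersion that omits the value $p$. Let $V$ be a small ball about $0$ in $\Sigma$. Then $\psi=\varphi$ at the points of $V\setminus\{0\}$ whose forward orbits stay in $V$. These points fill a set with nonempty interior, and $V\setminus\{0\}$ is connected. So $\psi=\varphi$ on $V\setminus\{0\}$. Thus $\psi$ extends to a CR-embedding of $\Sigma$ with $\psi(0)=p$ and $f\circ\psi=\psi\circ\gamma$.
\end{proof}

\begin{remark}\label{ex1}
The quadric $S$ need not be a direct factor of $M$. Consider in $\CC4$ the manifold
$$v_1=|z_1|^2+|z_2|^4|w_1|^2,\qquad v_2=|z_2|^2 .$$
It is strictly pseudoconvex near the origin. The maps $(z_1,w_1)\mapsto(z_1,w_1)/(1+tw_1)$, $t\in\RR{}$, preserve it and are tangent to the identity. Here $S=\{z_2=w_2=0\}\cap M$.

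For $w_1\neq0$, the change $(z_1,w_1)\mapsto(z_1/w_1,-1/w_1)$ turns the first equation into $v_1=|z_1|^2+|z_2|^4$. Let $\theta_1,\theta_2$ be the conormal forms given by the two equations. The form $\theta=\theta_1-4|z_2|^2\theta_2$ has degenerate Levi form, and $\theta\wedge(d\theta)^2\neq0$ for $z_2\neq0$. This cannot happen on a product of two strictly pseudoconvex hypersurfaces in $\CC2$.
\end{remark}

\begin{remark}
Levi non-degeneracy cannot replace strict pseudoconvexity in the Main Theorem. The manifold
$$v_1=|z_1|^2,\qquad v_2=2\re(z_1\bar z_2)+2\re(z_1^4\bar z_1^2)$$
has a non-degenerate generating Levi form. It admits the automorphisms $z_2\mapsto z_2+tz_1w_1$, $w_2\mapsto w_2+tw_1^2$, but it contains no sphere through the origin.

Indeed, the projection of such a sphere to the $(z_1,w_1)$-plane is constant or locally biholomorphic. In the first case $w_2$ is real, hence constant, on the sphere, and $z_2$ alone cannot embed it. In the second case the second equation puts $2\re(z_1^4\bar z_1^2)$ in the image of the Chern--Moser operator of the three-dimensional sphere. This is impossible, since it is a term of the normal form \cite{ChM}.
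\end{remark}

\begin{remark}
Two questions remain open here. We do not know whether the absence of spheres makes the bound on the differentials in part (b) automatic. We also do not know whether it makes the stability group compact for every Levi form. By Theorem \ref{rigid}, the only possible obstruction to compactness is an automorphism with a nontrivial unipotent linear part, which requires $k\geq3$.
\end{remark}

\end{document}
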